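\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ob}{\overline{\omega}}

\begin{document}

\title{Congruences show that the trace of $T_2$ does not repeat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiriac and Jorza that a nonzero space of level one cusp forms is determined by the trace of $T_2$ on it. Beyond the trace formula, the proof uses only congruences modulo $64$, $17$ and powers of $7$, and it can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

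A normalized cuspidal eigenform of level one is expected to be determined by its second Fourier coefficient. Ghitza \cite{Ghitza} gave numerical evidence for this, and Vilardi and Xue \cite{VX} deduced it from Maeda's conjecture. Both works compare the traces of the Hecke operator $T_2$ in different weights, and this led to the conjecture that these traces never coincide for nonzero spaces (\cite[Remark 3.6]{VX}, \cite[Conjecture 3.7]{XZ}).

The conjecture was settled by Chiriac and Jorza \cite{CJ}. They use $2$-adic logarithms to reduce it to a question about three recurrent sequences, bound the indices of a repetition in each by means of linear forms in two logarithms, and finish with computer searches over indices up to $352000$.

In this note we prove their theorem with no Diophantine approximation, no computer search, and no separate treatment of the three sequences. For $k\geq 2$, let $t_k$ be the trace of $T_2$ on $\mathcal{S}_{2k}(\SL_2(\Z))$, the space of level one cusp forms of weight $2k$. This space is zero exactly for $k\in\{2,3,4,5,7\}$.

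\begin{theorem}[Chiriac--Jorza] \label{main}
The traces $t_k$ with $k\geq 6$ are pairwise distinct. Consequently, the only repeated value of $\{t_k\}_{k\geq 2}$ is $0$, and $t_k=0$ if and only if $k<6$ or $k=7$.
\end{theorem}

The proof has three steps. We begin by writing $t_k$ in terms of the Lucas sequence $\{U_n\}$ attached to $(1+\sqrt{-7})/2$. Next, a congruence modulo $64$ shows that $t_k=t_{k+h}$ with $k\geq 6$ requires $8\mid h$. These two steps follow the plan of \cite{CJ}, with shorter proofs. The third step is different: the equality $t_k=t_{k+h}$ forces $2^h-1$ to divide a product $U_hV_n$, where $\{V_n\}$ is the companion sequence, and the primes $17$ and $7$ rule this out.

The calculation at the prime $7$ goes back to Nagell's solution of the equation $x^2+7=2^n$ \cite{Nagell} (see \cite[\S 2.7]{Banwait} for a recent account). In connection with that equation, repeated values of $\{U_n\}$ itself were studied by $p$-adic and elementary methods in \cite{SCL,Townes,Johnson}; this corresponds to the traces with $k\equiv 2,3\pmod 4$. The properties of $U_n$ and $V_n$ used below are instances of classical facts about Lucas sequences \cite{Lucas}, and we include their proofs.

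\section{The trace of \texorpdfstring{$T_2$}{T\_2} in terms of a Lucas sequence}

Let $\omega=\frac{1+\sqrt{-7}}{2}$, so that $\omega+\ob=1$ and $\omega\ob=2$. For $n\geq 0$ put
$$U_n=\frac{\omega^n-\ob^n}{\omega-\ob},\qquad V_n=\omega^n+\ob^n.$$
Both are sequences of integers satisfying $x_{n+2}=x_{n+1}-2x_n$. We will need these values:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccccccccccccc}
$n$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
$U_n$ & $0$ & $1$ & $1$ & $-1$ & $-3$ & $-1$ & $5$ & $7$ & $-3$ & $-17$ & $-11$ & $23$ & $45$ & $-1$
\end{tabular}
\end{center}

The following formula is \cite[Proposition 2]{CJ} in different notation.

\begin{proposition} \label{formula}
For $k\geq 2$ we have
$$t_k+1=\varepsilon_k2^{k-1}-U_{2k-1},$$
where $\varepsilon_k=1,-1,0,0$ for $k\equiv 0,1,2,3\pmod 4$, respectively.
\end{proposition}

\begin{proof}
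For $T_2$ and $k\geq 2$, the Eichler--Selberg trace formula \cite[Theorem 2]{Zagier} states that
$$t_k=-1-\frac12\sum_{s=-2}^{2}H(8-s^2)P(s),\qquad P(s)=\frac{\rho_s^{2k-1}-\overline{\rho}_s^{\,2k-1}}{\rho_s-\overline{\rho}_s}.$$
Here $\rho_s$ is a root of $X^2-sX+2$, and the Hurwitz class numbers that occur are $H(8)=H(7)=1$ and $H(4)=\frac12$. We have $P(-s)=P(s)$, and the roots $\rho_0=i\sqrt2$, $\rho_1=\omega$, $\rho_2=1+i$ give
$$P(0)=(-2)^{k-1},\qquad P(1)=U_{2k-1},\qquad P(2)=2^{k-1}\operatorname{Im}(i^{k-1}+i^k).$$
Hence $t_k+1=-\frac12\big(P(0)+P(2)\big)-P(1)=\varepsilon_k2^{k-1}-U_{2k-1}$.
\end{proof}

\section{The trace of \texorpdfstring{$T_2$}{T\_2} modulo 64}

It is shown in \cite[Corollary 7]{CJ} that, for $k\geq 6$, the trace $t_k$ determines $k$ modulo $4$. We need $k$ modulo $8$, which an induction provides.

\begin{proposition} \label{mod64}
For $k\geq 6$ we have $t_k\equiv 24(k-7)\pmod{64}$.
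\end{proposition}

\begin{proof}
Put $b_k=-U_{2k-1}-1$ and $c_k=24(k-7)$. Since $\varepsilon_6=0$, and $64\mid 2^{k-1}$ for $k\geq 7$, Proposition~\ref{formula} gives $t_k\equiv b_k\pmod{64}$ for all $k\geq 6$. As $\omega^2$ and $\ob^2$ are the roots of $X^2+3X+4$, we have
$$b_{k+2}+3b_{k+1}+4b_k=-8,$$
while
$$c_{k+2}+3c_{k+1}+4c_k=192(k-7)+120\equiv -8\pmod{64}.$$
From the table, $b_6=-24=c_6$ and $b_7=0=c_7$. By induction, $b_k\equiv c_k\pmod{64}$ for all $k\geq 6$.
\end{proof}

\section{Repeated values and divisibility by \texorpdfstring{$2^h-1$}{2\textasciicircum h-1}}

In this section we derive Theorem~\ref{main} from the following statement.

\begin{proposition} \label{nondiv}
If $h$ is a positive multiple of $8$ and $n\geq 0$, then $2^h-1$ does not divide $U_hV_n$.
\end{proposition}

We first describe how the primes $7$ and $17$ divide the two sequences. As usual, $v_7$ denotes the $7$-adic valuation.

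\begin{lemma} \label{primes}
Let $n\geq 0$ and $h\geq 1$.
\begin{enumerate}[(i)]
\item Neither $7$ nor $17$ divides $V_n$.
\item If $17\mid U_h$, then $9\mid h$.
\item We have $v_7(U_h)=v_7(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The definitions give $V_n^2+7U_n^2=2^{n+2}$, so $7\nmid V_n$. If $17\mid V_n$, then $7U_n^2\equiv 2^{n+2}\pmod{17}$. This is impossible, because $2$ is a nonzero square modulo $17$ and $7$ is not a square.

\medskip

(ii) The congruence $U_{m+9}\equiv -11\,U_m\pmod{17}$ holds for $m=0,1$ by the table, hence for all $m\geq 0$ by the recurrence. The claim follows, since none of $U_1,\dots,U_8$ is divisible by $17$.

\medskip

(iii) By the binomial theorem,
$$2^{h-1}U_h=\sum_{j\geq 0}\binom{h}{2j+1}(-7)^j=h\left(1+\sum_{j\geq 1}\binom{h-1}{2j}\frac{(-7)^j}{2j+1}\right).$$
For $j\geq 1$ we have $2j+1<7^j$, so $(-7)^j/(2j+1)$ has positive valuation. The factor in parentheses therefore has valuation $0$.
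\end{proof}

\begin{proof}[Proof of Proposition~\ref{nondiv}]
Suppose that $2^h-1$ divides $U_hV_n$. Since $17\mid 2^8-1$ and $8\mid h$, we get $17\mid U_hV_n$, and so $9\mid h$ by parts (i) and (ii) of Lemma~\ref{primes}. Let $e=v_7(h)$. Then $h$ is a multiple of $6\cdot 7^e=\varphi(7^{e+1})$, so $7^{e+1}\mid 2^h-1$ by Euler's theorem. But $v_7(U_hV_n)=e$ by parts (i) and (iii), a contradiction.
\end{proof}

It remains to see that a repeated trace produces such a divisibility.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\omega\ob=2$, for all $m,h\geq 0$ we have
$$(\omega^h-\ob^h)(\omega^{m+h}+\ob^{m+h})=(\omega^{m+2h}-\ob^{m+2h})-2^h(\omega^m-\ob^m),$$
that is,
\begin{equation} \label{product}
U_hV_{m+h}=U_{m+2h}-2^hU_m.
\end{equation}

Now suppose that $t_k=t_{k+h}$ with $k\geq 6$ and $h\geq 1$. Proposition~\ref{mod64} gives $64\mid 24h$, so $8\mid h$, and in particular $\varepsilon_{k+h}=\varepsilon_k$. By Proposition~\ref{formula} and \eqref{product},
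\begin{align*}
(2^h-1)(t_k+1)&=2^h(t_k+1)-(t_{k+h}+1)\\
&=U_{2k-1+2h}-2^hU_{2k-1}\\
&=U_hV_{2k-1+h}.
\end{align*}
As $t_k$ is an integer by Proposition~\ref{formula}, this contradicts Proposition~\ref{nondiv}.

Thus the $t_k$ with $k\geq 6$ are pairwise distinct. Since $t_7=0$, none of the others vanishes. Finally, $t_k=0$ for $2\leq k\leq 5$, because the corresponding spaces are zero.
\end{proof}

\begin{remark}
Proposition~\ref{nondiv} fails for $h=4$, since $U_4V_9=(-3)(-5)=2^4-1$. This identity reflects the trivial repetition $t_3=t_7=0$, and it is the reason for determining $k$ modulo $8$ rather than modulo $4$.
\end{remark}

\end{document}
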